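# Half the Cake without Replication: A Direct Proof for Rank-Deficient MIMO Interference Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** To isolate the reason why "half the cake" is optimal in MIMO interference networks, we revisit the main theorem of Yuan, Sun and Jafar. It concerns a generic $K$-user channel with $M_k$ antennas at Transmitter $k$ and at Receiver $k$. If the cross-channel ranks can be reduced so that they add up to the number of antennas at every node, the channel has exactly $\sum_k M_k/2$ degrees of freedom. The original converse builds a $2K$-user network, merges it into two users, and invokes the two-user converse. We replace these stages by two one-line inequalities for the original network. The entropy of the interference appears in them with opposite signs, and their sum is the bound. For achievability, we pair the channel state $\mathbf H$ with $\mathbf H+\delta\mathbf I$, which leaves identical scalar channels. The same two inequalities also give the outer bounds in the boundary cases and examples of Yuan, Sun and Jafar.

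## 1 Introduction

Degrees of freedom (DoF) results for interference networks often have short statements, while their converses pass through specially constructed networks. It is useful to know when the construction can be dispensed with. In this work we show that this is the case for the half-the-cake theorem of Yuan, Sun and Jafar [1].

### 1.1 Half the Cake under Rank Constraints

Cadambe and Jafar [2] proved that $K$ interfering users can each retain half of their interference-free DoF, and that the total cannot be larger in a generic, fully connected network with equally many antennas at all nodes. Krishnamurthy, Ramakrishnan and Jafar [3] allowed rank-deficient links. Liu, Tuninetti and Jafar [4] allowed the number of antennas $M_k$ to depend on the user.

The theorem of [1] covers both extensions. Let $M_\Sigma=\sum_k M_k$, and let $\bar{\mathbf H}$ be the network channel matrix $\mathbf H$ with its desired links zeroed out. A condition on reduced ranks makes $\bar{\mathbf H}$ invertible, and invertibility limits the sum-DoF to $M_\Sigma/2$.

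### 1.2 Optimality of Half-the-Cake: The Argument from [1]

The only earlier proof that we know is the one in [1]. Its converse has three stages.

1. Two copies of the network are formed, with the cross links rewired between them, and every code is shown to carry over.
2. Each copy is merged into a single user.
3. The two-user converse is applied: a receiver decodes its own message, removes it, and decodes the other message.

The entropy calculation lies in the third stage. That stage is stated in [1] up to noise distortion. It is made exact by a noise reduction argument followed by the multiple access bound, as in [5, 6].

### 1.3 Overview

Let $S$ collect the interference seen at all $K$ receivers, and let $s$ be its entropy measured in DoF.

**Key Insight:** *The receivers together lose at least $s$ of their $M_\Sigma$ dimensions, so $d_\Sigma\le M_\Sigma-s$. If $\bar{\mathbf H}$ is invertible, the interference carries everything that was sent, so $d_\Sigma\le s$.*

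These statements are made exact in (4) and (5) below. They use only Fano's inequality, elementary properties of entropy and the Gaussian maximum entropy bound. No second network, two-user theorem or noise reduction is needed.

Cancelling interference entropies between Fano bounds is an idea of El Gamal and Costa [7]. Gaussian versions appear in [8, 9], and we take the use of an independent copy of the noise from [9]. The closest multiuser argument is that of Gou and Jafar [10]. There, the interference at one receiver determines each interfering signal separately, so its entropy splits by transmitter. This fails in our setting. Our observation is that subadditivity over the *receivers* is enough. The two inequalities correspond to the two decoding steps in [1], now applied to a single copy of the code.

For achievability we use ergodic alignment [11], as does [1]. Pairings for asymmetric fading were studied in [12], and states summing to the identity were paired over the binary field in [13]. We pair states that differ by a *small* multiple of the identity. This works for every fading density and leaves no random MIMO channel to analyze. We also write out the quantization and coding details that [1] leaves implicit. The short step from reduced ranks to invertibility is that of [1], and is reproduced in full.

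Section 2 gives the model. Section 3.1 contains the entire proof of the theorem. Section 3.2 extends the converse to subsets of users, and Sections 4 and 5 apply the extension.

*Notation:* We write $\mathcal I_K=\{1,\dots,K\}$. Logarithms are natural, and $\|\cdot\|$ is the Euclidean norm (Frobenius norm for matrices). Differential entropy $h$ is normalized by subtracting $\log(\pi e)$ per complex coordinate. Unit-variance white Gaussian noise then has entropy zero, and the maximum entropy bound reads

$$h(V)\le\sum_a\log\mathbb E|V_a|^2. \tag{1}$$

## 2 System Model

Transmitter $k$ has $M_k$ antennas and an independent message for Receiver $k$, which has $N_k$ antennas. Stacking the signals of all users, we write

$$Y(t)=\mathbf H(t)X(t)+Z(t).$$

The $N_j\times M_i$ block $\mathbf H_{ji}(t)$ is the link from Transmitter $i$ to Receiver $j$. Setting the blocks $\mathbf H_{kk}(t)$ to zero gives $\bar{\mathbf H}(t)$. The noise entries are i.i.d. $\mathcal{CN}(0,1)$. Messages, noise and channels are mutually independent, and all nodes know the channels.

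Our converse assumes only the average power constraint $\frac1n\sum_{t=1}^n\mathbb E\|X_k(t)\|^2\le\rho$, and allows the channels to be known in advance. Our scheme meets the power constraint in every slot and uses the channels causally.

We consider two classes of channels.

- **Arbitrary channels.** The matrices $\mathbf H(t)$ share a common distribution, which need not be continuous. Ergodicity is not assumed. Every constant channel is included.
- **Generic channels.** Each cross link is the product of an $N_j\times D_{ji}$ factor and a $D_{ji}\times M_i$ factor, where $D_{ji}\le\min(N_j,M_i)$. The vector $\theta(t)$ lists the entries of these factors and of the desired links. It is stationary and ergodic, and has a density $f$.

Throughout, $L=\mathbb E\log(1+\|\mathbf H\|^2)$ is finite. A condition of this kind is implicit in any DoF statement, since a desired link violating it has infinite capacity. Appendix B covers other readings of the model in [1].

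The sum-DoF is $d_\Sigma=\lim_{\rho\to\infty}C_\Sigma(\rho)/\log\rho$, where $C_\Sigma$ is the sum capacity. Lower bounds are proved for the limit inferior, and upper bounds for the limit superior.

## 3 Results

### 3.1 The $(M_k\times M_k)$ Channel: Optimality of Half-the-Cake

Here $N_k=M_k$. Theorems 1–3 and Lemma 1 are those of [1], with the same numbering. We begin with achievability.

**Theorem 1.** *Every generic channel satisfies $d_\Sigma\ge M_\Sigma/2$, whatever the ranks $D_{ji}$.*

*Proof:* An input sent in state $\mathbf H$ and repeated in state $\mathbf H+\delta\mathbf I$ gives outputs that differ by $\delta X$ plus noise. We show that nearly all slots can be paired in this way, up to a harmless error.

*Pairing.* Fix $\epsilon\in(0,1)$. Subtracting $\delta\mathbf I$ from $\mathbf H$ translates $\theta$, and translation is continuous in $L^1$. Hence for some $\delta>0$, independent of $\rho$, the translated density $f_\delta$ satisfies $\int\min(f,f_\delta)>1-\epsilon$. Partition the space of matrices into cubes $Q$ of diameter at most $\rho^{-1/2}$, and put

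$$p_Q=\min\{\Pr(\mathbf H\in Q),\ \Pr(\mathbf H\in Q+\delta\mathbf I)\}.$$

Then $\sum_Qp_Q\ge\int\min(f,f_\delta)$. Keep finitely many cubes whose $p_Q$ sum to more than $1-\epsilon$.

In a block of $2n$ slots, pair the $\ell$-th visit to $Q$ in the first half with the $\ell$-th visit to $Q+\delta\mathbf I$ in the second half, for $1\le\ell\le(1-\epsilon)np_Q$. By the ergodic theorem, all these visits occur with probability tending to one. The number $m$ of pairs is at least $(1-\epsilon)^2n$ for large $n$.

*Transmission.* Each transmit antenna sends its own codeword from the set $\mathcal P=\{x\in\mathbb C^m:\max_a|x_a|^2\le\rho/M_\Sigma\}$. It repeats one symbol over each pair $(t,t')$ and is silent in all other slots. Then

$$Y(t')-Y(t)=\delta X+\mathbf\Delta X+Z(t')-Z(t),\qquad\|\mathbf\Delta X\|\le1,$$

because $\mathbf\Delta=\mathbf H(t')-\delta\mathbf I-\mathbf H(t)$ has norm at most $\rho^{-1/2}$. The noise difference has variance 2 per entry. So, with probability tending to one, each receive antenna obtains $\delta$ times the codeword of its partner antenna, with an error of norm at most $3\sqrt m$.

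*Codebook.* Take a maximal subset of $\mathcal P$ with pairwise distances greater than $\lambda=6\sqrt m/\delta$. Nearest-neighbor decoding then succeeds. By maximality, the balls of radius $\lambda$ about the codewords cover $\mathcal P$. The number of codewords is therefore at least

$$\frac{(\pi\rho/M_\Sigma)^m}{(\pi\lambda^2)^m/m!}\ \ge\ \left(\frac{\delta^2\rho}{36eM_\Sigma}\right)^m.$$

With $M_\Sigma$ antennas and $2n$ slots, this gives $d_\Sigma\ge(1-\epsilon)^2M_\Sigma/2$. Let $\epsilon\to0$. ∎

We now come to the outer bound, which is the main simplification.

**Theorem 2.** *For arbitrary channels, if $\bar{\mathbf H}$ is invertible almost surely, then $d_\Sigma\le M_\Sigma/2$.*

*Proof:* Take codes of length $n\to\infty$, with sum rate $R_\Sigma$ and vanishing error probability. A signal without a time index denotes the whole block. With $Z'$ an independent copy of $Z$, define

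$$S(t)=\bar{\mathbf H}(t)X(t)+Z'(t). \tag{2}$$

First let $\mathbf H$ be constant. The signal $Y_k-\mathbf H_{kk}X_k$ is independent of $X_k$ and has the distribution of $S_k$, so

$$h(Y_k\mid X_k)=h(S_k). \tag{3}$$

Apply Fano's inequality to the messages separately, and then jointly:

$$nR_\Sigma-o(n)\ \le\ \sum_kI(X_k;Y_k)\ \le\ \sum_kh(Y_k)-h(S), \tag{4}$$

$$nR_\Sigma-o(n)\ \le\ I(X;Y,S)\ =\ h(S)+h(Y\mid S). \tag{5}$$

Line (4) uses (3) and $h(S)\le\sum_kh(S_k)$. Line (5) uses $h(Y,S\mid X)=h(Z,Z')=0$. All these entropies are finite: conditioning on $X$ bounds them below by zero, and (1) bounds them above. Adding the two lines, we obtain, for any matrix $\mathbf G$,

$$2nR_\Sigma-o(n)\ \le\ \sum_kh(Y_k)+h(Y-\mathbf GS). \tag{6}$$

Choose $\mathbf G=\mathbf H\bar{\mathbf H}^{-1}$. Then $Y-\mathbf GS=Z-\mathbf GZ'$ is pure noise, and (1) gives

$$2R_\Sigma\ \le\ M_\Sigma\log(1+K\rho\|\mathbf H\|^2)+M_\Sigma\log(1+\|\mathbf G\|^2). \tag{7}$$

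This proves the theorem for constant channels.

*Time variation.* Condition (3)–(6) on the channel sequence $\mathcal H$. Fix $c>0$. Use $\mathbf G(t)=\mathbf H(t)\bar{\mathbf H}(t)^{-1}$ when this matrix has norm at most $c$, and $\mathbf G(t)=\mathbf 0$ otherwise. The probability $p_c$ of the second case tends to zero as $c\to\infty$.

Let $P_t=\mathbb E[\|X(t)\|^2\mid\mathcal H]$ and $\rho\ge1$. For each coordinate of $Y(t)$ or $S(t)$, the logarithm of the conditional second moment is at most

$$\log(1+\|\mathbf H(t)\|^2P_t)\ \le\ \log\rho+\log(1+\|\mathbf H(t)\|^2)+P_t/\rho .$$

The last two terms are nonnegative, and their sum has mean at most $L+K$ over $t$ and $\mathcal H$. Thus (1) and (6) give

$$2R_\Sigma\ \le\ M_\Sigma\left[(1+p_c)\log\rho+\log(1+c^2)+2(L+K)\right].$$

Divide by $\log\rho$, let $\rho\to\infty$, and then let $c\to\infty$. ∎

It remains to express invertibility through the ranks of the links.

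**Lemma 1.** *For a generic channel, $\bar{\mathbf H}$ is invertible almost surely if and only if there are integers $0\le\bar D_{ji}\le D_{ji}$, $j\ne i$, with*

$$\sum_{j\ne i}\bar D_{ji}=\sum_{j\ne i}\bar D_{ij}=M_i\qquad\text{for all }i\in\mathcal I_K. \tag{8}$$

*Proof of sufficiency (from [1]):* For each $j\ne i$, join $\bar D_{ji}$ antennas of Transmitter $i$ one-to-one to $\bar D_{ji}$ antennas of Receiver $j$, with unit gains. By (8), this can be done using every antenna exactly once. The resulting $\bar{\mathbf H}$ is a permutation matrix. Its $(j,i)$ block has rank at most $D_{ji}$, so it arises from some value of $\theta$. Hence $\det\bar{\mathbf H}$ is a nonzero polynomial in $\theta$, and its zero set has Lebesgue measure zero. ∎

Necessity is not needed below. A short proof is given in Appendix A.

**Theorem 3.** *If a generic $K$-user channel admits reduced ranks satisfying (8), then*

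$$d_\Sigma=\frac12\sum_{k=1}^KM_k.$$

*Proof:* Theorem 1 gives the lower bound. Lemma 1 and Theorem 2 give the upper bound. ∎

*Remark:* The same value holds for almost every fixed realization of the channel sequence; see Appendix B.

### 3.2 Direct Bounds for the General $(M_k\times N_k)$ Channel

Inequalities (4) and (5) need not involve the same users. For $A,B\subseteq\mathcal I_K$, let $\bar{\mathbf H}_{AB}$ be the submatrix of $\bar{\mathbf H}$ formed by the receivers in $A$ and the transmitters in $B$. Set subscripts are used in the same way for $\mathbf H$ and for signals.

**Theorem 4.** *For arbitrary channels, suppose that $\operatorname{rank}\bar{\mathbf H}_{AB}\ge r$ almost surely. Then, uniformly over achievable rate tuples,*

$$\sum_{j\in A}R_j+\sum_{i\in B}R_i\ \le\ \Big(\sum_{j\in A}N_j+\sum_{i\in B}M_i-r\Big)\log\rho+o(\log\rho).$$

*Proof:* Condition on the channel sequence, and let $q=\sum_{i\in B}M_i-r$. In each slot, choose $q$ rows of the identity matrix that complete $\bar{\mathbf H}_{AB}$ to full column rank, and call their matrix $\mathbf F$. With $Z''$ a further independent white noise, put

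$$\tilde S=\bar{\mathbf H}_{AB}X_B+Z'_A,\qquad T=\mathbf FX_B+Z'',\qquad\tilde Y=\mathbf H_{BB}X_B+Z_B.$$

Conditioning on the inputs outside $B$ shows that $h(S_A)\ge h(\tilde S)$ and $I(X_B;Y_B)\le I(X_B;\tilde Y)$. Therefore (4) and (5) become

$$n\sum_{j\in A}R_j-o(n)\le\sum_{j\in A}h(Y_j)-h(\tilde S),$$

$$n\sum_{i\in B}R_i-o(n)\le h(\tilde S)+h(T)+h(\tilde Y\mid\tilde S,T).$$

Add them. Each of the $\sum_{j\in A}N_j+q$ coordinates of $Y_A$ and $T$ contributes at most $\log\rho+O(1)$ per slot, on average. By full column rank, some linear function of $(\tilde S(t),T(t))$ differs from $\tilde Y(t)$ by pure noise. The last term thus contributes $o(\log\rho)$ per slot, by the truncation used in Theorem 2. ∎

*Remark:* Suppose a generic channel has reduced ranks $\bar D_{ji}\le D_{ji}$, for $j\in A$, $i\in B$, $j\ne i$, whose sum at each node is *at most* its number of antennas. The wiring in Lemma 1 then exhibits a nonzero minor of order $\sum\bar D_{ji}$, so we may take $r=\sum\bar D_{ji}$. Below we list only the nonzero $\bar D_{ji}$, and write the bounds in terms of the individual DoF $d_k$.

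## 4 Recovering Prior Results as Special Cases

Theorems 5 and 6 of [1] give two generic 3-user families in which half the cake is optimal although (8) may fail. Achievability follows from Theorem 1, and the converses follow from Theorem 4. Each family has a second version with all link indices reversed, for which we exchange $A$ and $B$.

### 4.1 The case $M_1=M_2+M_3$

Suppose $D_{21}=M_2$ and $D_{31}=M_3$. Take $A=\{2,3\}$ and $B=\{1\}$, with unreduced ranks. Then $r=M_1$, and $d_\Sigma\le M_1=M_\Sigma/2$.

### 4.2 The case $M_1=M_2$

Suppose $D_{21}=M_1$ and $D_{31}=D_{23}=M_3$, so that $M_3\le M_1$. Take $A=\{2,3\}$ and $B=\{1,3\}$, with $\bar D_{21}=M_1-M_3$ and $\bar D_{31}=\bar D_{23}=M_3$. This gives

$$d_1+d_2+2d_3\le M_1+M_3.$$

The choice $A=\{2\}$, $B=\{1\}$ gives $d_1+d_2\le M_1$. The sum of the two bounds is $2d_\Sigma\le M_\Sigma$.

## 5 Examples of Applications of the Direct Bound

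### 5.1 Example 1: The 3-user $(2\times3)$ Channel

Let $M_k=2$ and $N_k=3$, with generic full rank links. The bound $d_\Sigma\le18/5$ of [14] is derived in [1] from a 15-user network and an $18\times18$ determinant.

Take $A=\{1,2\}$ and $B=\mathcal I_3$, with $\bar D_{12}=\bar D_{21}=2$ and $\bar D_{13}=\bar D_{23}=1$. Then $r=6$, and $2d_1+2d_2+d_3\le6$. The three cyclic shifts of this bound add up to $5d_\Sigma\le18$.

### 5.2 Example 2: The $(10\times10)(8\times10)(6\times3)$ Channel

Let $D_{31}=0$, with all other links generic and of full rank. Take $A=B=\mathcal I_3$, with $\bar D_{12}=\bar D_{13}=5$, $\bar D_{21}=10$ and $\bar D_{32}=3$. Then $r=23$, and $2d_\Sigma\le23+24-23$. This is the bound $d_\Sigma\le12$ of [1].

## 6 Conclusion

The half-the-cake bound follows from counting the entropy of the interference twice: once as a loss to the receivers, and once as a description of the messages. Both counts can be made in the original network. Applied to different sets of users, they also give the outer bounds for the boundary cases and examples in [1]. We do not claim that Theorem 4 implies every bound obtainable by replication.

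## Appendix

### A Proof of Lemma 1: Necessity

Take an invertible realization of $\bar{\mathbf H}$, and apply Laplace expansion along its block rows. This writes $\det\bar{\mathbf H}$ as a signed sum over partitions of the columns into sets $C_1,\dots,C_K$ with $|C_j|=M_j$. Each term is the product over $j$ of the minor formed by the rows of Receiver $j$ and the columns $C_j$.

Choose a nonzero term, and let $\bar D_{ji}$ count the columns of Transmitter $i$ that lie in $C_j$. These are linearly independent columns of the $(j,i)$ block of $\bar{\mathbf H}$. Hence $\bar D_{ii}=0$, and $\bar D_{ji}\le D_{ji}$ for $j\ne i$. Condition (8) holds because the $C_j$ partition the columns and $|C_j|=M_j$. ∎

### B Other Readings of the Channel Model

**Fixed realizations.** The proof of Theorem 3 uses the channel sequence only through the time average of $\log(1+\|\mathbf H(t)\|^2)$ and the limiting frequencies of the sets $Q$, $Q+\delta\mathbf I$ and $\{\|\mathbf H\bar{\mathbf H}^{-1}\|>c\}$. Since $C_\Sigma$ is nondecreasing, it suffices to take $\rho$, $c$ and $1/\epsilon$ to be integers. Only countably many limits are then involved. By the ergodic theorem, they all take their expected values for almost every realization, so Theorem 3 holds for almost every realization.

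**Deterministic sequences.** Theorem 2 holds for any sequence with $\|\mathbf H(t)\|$ and $\|\bar{\mathbf H}(t)^{-1}\|$ bounded: take suprema over $t$ in (7). Some uniformity is necessary, since cross links scaled by $2^{-t}$ keep their ranks but cost no DoF.

**Distributions without a density.** Suppose the entries of $\theta(t)$ are independent and merely atomless. A nonzero polynomial in them still vanishes with probability zero, by Fubini's theorem. So only the pairing in Theorem 1 changes.

Obtain $\mathbf H'$ from $\mathbf H$ by redrawing its diagonal entries independently. Choose $\delta>0$ so that the event $\Omega$, that every diagonal entry changes by at least $\delta$ in modulus, has probability greater than $1-\epsilon$. Replace $p_Q$ by

$$p_{QQ'}=\Pr(\Omega,\ \mathbf H\in Q,\ \mathbf H'\in Q').$$

The row and column sums of these weights are at most the probabilities of the corresponding cubes. We can therefore form $\lfloor(1-\epsilon)np_{QQ'}\rfloor$ disjoint pairs of each of finitely many types $(Q,Q')$, of total weight greater than $1-\epsilon$. For each type, $\mathbf H(t')-\mathbf H(t)$ lies within $2\rho^{-1/2}$ of a fixed diagonal matrix whose diagonal entries have modulus at least $\delta$. Each receive antenna divides by its entry, and the proof continues with $\lambda=8\sqrt m/\delta$.
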